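# Higher homotopy of moduli spaces of positive Ricci and nonnegative sectional curvature on simply connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the full moduli spaces of metrics with Ric > 0 and with sec ≥ 0 on a simply connected closed manifold can have infinite fundamental group and nonzero rational homotopy in every degree. This answers a question of Tuschmann and Wiemeler and settles the positive Ricci case of a problem of Hanke, Schick and Steimle for the full moduli space. We also show that the space of positively curved metrics on the Wallach space W¹², modulo orientation-preserving diffeomorphisms, has a component that is not simply connected.

## 1. Introduction

Let M be a closed manifold and 𝒞 a diffeomorphism-invariant set of metrics on M, with the C^∞ topology. The *moduli space* is 𝓜_𝒞(M) = 𝒞/Diff(M), where Diff(M) is the full diffeomorphism group.

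### Previous results

- Moduli spaces for sec > 0, sec ≥ 0 and Ric > 0 can be disconnected [KS, DKT, Des].
- Higher homotopy is known for *observer* moduli spaces, which are quotients by a smaller group that acts freely. This is due to Botvinnik–Walsh–Wraith [BWW] for Ric > 0 and to Hertl [H] for sec > 0. For the full moduli space it is known for positive scalar curvature [BHSW].
- Hanke, Schick and Steimle [HSS] posed the problem of constructing higher homotopy in (moduli) spaces of positive sectional and positive Ricci curvature. In November 2025, Dessai [Des, §2] recorded that the only nontrivial topology known in 𝓜_{Ric>0} concerns its number of components.
- Tuschmann and Wiemeler [TW] found higher rational homotopy and cohomology in 𝓜_{Ric≥0} for products with tori, using the splitting theorem. After their Corollary 1.2 they ask whether H³(𝓜_{Ric≥0}(M);ℚ) and π₃(𝓜_{Ric≥0}(M))⊗ℚ can be nonzero for simply connected M.
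- Degen [Deg] found nonzero π₂⊗ℚ in moduli spaces of hyperkähler metrics. The underlying manifolds are simply connected, but admit neither Ric > 0 nor sec ≥ 0.

### New results

For k ≥ 3, say that a space has *property* Pₖ if it has a path component Y such that:

1. π₁(Y) surjects onto ℤᵏ;
2. H\*(Y;ℚ) contains an exterior algebra on k generators of degree one;
3. πⱼ(Y)⊗ℚ ≠ 0 for every j ≥ 2.

**Theorem A.** *Suppose 𝒞 contains every metric that has both sec ≥ 0 and Ric > 0.*

1. *For M = S²×S³×S^{n−5} with n ≥ 9, the groups H²(·;ℚ), π₂⊗ℚ and π₃⊗ℚ of 𝓜_𝒞(M) are nonzero.*
2. *For M = S²×S³×SU(3)/T²×S^{n−11} with n ≥ 15, we have πⱼ(𝓜_𝒞(M))⊗ℚ ≠ 0 for all j ≥ 2.*
3. *For every k ≥ 3 there is a simply connected closed M, independent of 𝒞, such that 𝓜_𝒞(M) has property Pₖ.*

In (1) and (2) the base point is the standard product metric. For Ricci curvature, k can be unbounded in a fixed dimension.

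**Theorem B.** *Let n = 11 or n ≥ 15, and let k ≥ 3. There is a simply connected closed n-manifold M such that 𝓜_𝒞(M) has property Pₖ whenever 𝒞 contains every metric with Ric > 0.*

Each of Theorems A(3) and B answers the question of Tuschmann and Wiemeler affirmatively. For positive sectional curvature we prove less: we treat only π₁, and only the quotient by the orientation-preserving group Diff⁺. This quotient is what [H] calls the moduli space.

**Theorem C.** *Let W = Sp(3)/Sp(1)³. The quotient by Diff⁺(W) of the space of metrics with sec > 0 has a component whose fundamental group surjects onto ℤ/3.*

### Method

As in Hertl [H], one forms a family of Riemannian quotients, controls curvature by O'Neill's formula, and detects the family by degree-four characteristic classes of its total space. Our quotients are iterated Cheeger deformations that join a product metric to its images under commuting twist diffeomorphisms. Paths of this kind within Ric > 0 on S³×S³ appear in [BNS].

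Characteristic classes of bundles need not descend to the full moduli space, because metrics have isometries. We therefore replace them by secondary invariants of individual metrics, in the spirit of Chern–Simons invariants and Harris's harmonic volume.

Throughout, Tᵏ = ℝᵏ/ℤᵏ.

## 2. Detecting families in the moduli space

### 2.1 A secondary invariant

Let M be closed and connected, with H¹(M;ℝ) = 0. Let J(M) be the torus H³(M;ℝ)/im H³(M;ℤ).

A *relation* is a formal sum r = q + m**p**, with q ∈ Sym²H²(M;ℤ) and m ∈ ℤ, which vanishes in H⁴(M;ℤ) when **p** is replaced by p₁(M). Diffeomorphisms act on relations and fix the symbol **p**.

We use the ring of differential characters of Cheeger and Simons [CS]. A character u of degree d is a homomorphism from smooth (d−1)-cycles to ℝ/ℤ satisfying u(∂c) = ∫_c curv(u) for a closed d-form curv(u). It has a class in Hᵈ(M;ℤ). We need the following standard facts.

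- Curvature and class are natural ring homomorphisms.
- The characters with class zero are those given by integrating a (d−1)-form ω. This form is unique modulo closed forms with integer periods. The product of such a character with u is given by ω∧curv(u).
- A closed form and an integral class with the same real class come from a character. This character is unique if H^{d−1}(M;ℝ) = 0.
- A connection on a real vector bundle has a natural character p̂₁ refining p₁.

Given a metric g and a ∈ H²(M;ℤ), let â_g be the character with class a and g-harmonic curvature. Substituting these characters and the Levi-Civita character p̂₁(g) into r gives a character r̂_g with class zero. It is therefore given by a 3-form ω_g. Define

cs_r(g) = [g-harmonic part of ω_g] ∈ J(M).

By naturality, for every diffeomorphism f,

cs_{f\*r}(f\*g) = f\* cs_r(g). (1)

If η_g is the coexact primitive of curv(r̂_g), then for every integral 3-cycle z,

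⟨cs_r(g), z⟩ = r̂_g(z) − ∫_z η_g mod ℤ. (2)

The map cs_r is continuous. To see this, fix g₀. The difference â_g − â_{g₀} is given by the g₀-coexact primitive of the difference of the harmonic representatives. The difference p̂₁(g) − p̂₁(g₀) is given by the Chern–Simons transgression form. Hence ω_g can be chosen continuously in g, and harmonic projection is also continuous in g.

Now let τ be a diffeomorphism acting trivially on H²(M;ℤ) and H³(M;ℝ), with mapping torus M_τ. By the Wang sequence, each class in H²(M;ℤ) extends uniquely to M_τ, and the Wang map δ_τ: H³(M;ℝ) → H⁴(M_τ;ℝ) is injective. Evaluating r on these extensions and on p₁(M_τ) gives a real class r(M_τ) that vanishes on the fibre. Define w_r(τ) ∈ H³(M;ℝ) by

r(M_τ) = δ_τ w_r(τ).

In particular, suppose M fibres over N, τ covers the identity of N, and r(M_τ) is pulled back from x×ds ∈ H⁴(N×S¹;ℝ). Then w_r(τ) = ±x.

**Lemma 1.** *For any path of metrics gₛ from g to τ_\*g, the loop cs_r(gₛ) has class ±w_r(τ) in π₁J(M) ⊂ H³(M;ℝ).*

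*Proof.* It is a loop by (1). Such paths, with g allowed to vary, form a convex set. So we may assume that gₛ comes from a smooth fibrewise metric on M_τ.

Refine the extended degree-two classes occurring in r to characters on M_τ. After adding 1-forms, their curvatures are harmonic on every fibre. Choose a connection on the vertical tangent bundle that restricts to the Levi-Civita connection on every fibre. Substitution into r gives a character restricting to r̂_{gₛ} on the fibres. Its curvature Ω represents r(M_τ).

Extend the forms η_{gₛ} to a 3-form η on M_τ. By (2), the total real change of ⟨cs_r(gₛ), z⟩ is ∫_{[0,1]×z}(Ω − dη). The closed form Ω − dη vanishes on the fibres, so it equals ds∧αₛ with each αₛ closed. Thus the loop has class ∫₀¹[αₛ]ds, and δ_τ sends this class to ±[Ω]. ∎

A *cube family* in 𝒞 consists of a continuous family g_θ ∈ 𝒞, θ ∈ [0,1]ᵈ, and diffeomorphisms τ₁,…,τ_d acting trivially on H²(M;ℤ) and H³(M;ℝ), such that

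(τᵢ)_\* g_θ = g_{θ+eᵢ} whenever θᵢ = 0. (3)

It induces a map Tᵈ → 𝓜_𝒞(M). By (1) and Lemma 1, θ ↦ cs_r(g_θ) defines a map Tᵈ → J(M) sending the i-th coordinate circle to a loop of class ±w_r(τᵢ).

### 2.2 Two elementary lemmas

Write Sym²Tᵏ for the quotient of Tᵏ×Tᵏ by the swap.

**Lemma 2.** *(a) Suppose a composite Tᵏ/± → Y → Tᵏ/± is induced by an odd map A: Tᵏ → Tᵏ that is invertible on H₁(·;ℚ). If k = 2, then H²(Y;ℚ), π₂(Y)⊗ℚ and π₃(Y)⊗ℚ are nonzero. If k ≥ 3, then πⱼ(Y)⊗ℚ ≠ 0 for all j ≥ 2.*

*(b) Let k ≥ 3. Suppose a composite Sym²Tᵏ → Y → Sym²Tᵏ is induced by a swap-equivariant self-map of T^{2k} whose matrix on H₁ is diagonal with nonzero diagonal entries. Then Y has property Pₖ.*

*Proof.* (a) The space Tᵏ/± is simply connected: loops at [0] lift to loops in Tᵏ, and the coordinate circles project to intervals. Its rational cohomology is Λ^{even}ℚᵏ. Hence the composite is a rational homology equivalence, and so a rational homotopy equivalence. Thus the rational homology and homotopy of Tᵏ/± inject into those of Y.

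For k = 2 we have T²/± = S². For k ≥ 3, the space T³/± is a retract of Tᵏ/±. It is rationally S²∨S²∨S², whose homotopy Lie algebra is free on three generators and is nonzero in every positive degree.

(b) By equivariance the matrix is diag(D,D). Precomposing with z ↦ {z,0} and postcomposing with {z,z′} ↦ z+z′ gives maps Tᵏ → Y → Tᵏ whose composite induces D on H₁. This proves conditions 1 and 2 of Pₖ. Using instead ±z ↦ {z,−z} and {z,z′} ↦ ±(z−z′), we are in case (a) with matrix 2D. ∎

**Lemma 3.** *Let V = ⊕Vᵢ be a finitely generated free abelian group, and let qᵢ ∈ Sym²Vᵢ be positive definite. An automorphism f of V preserving the real span of the qᵢ permutes the Vᵢ. If f(Vᵢ) = Vⱼ and (Vᵢ,qᵢ) ≅ (Vⱼ,qⱼ), then f(qᵢ) = qⱼ.*

*Proof.* Define the support of q to be the smallest real subspace U with q ∈ Sym²U. The support of Σλᵢqᵢ is the sum of the Vᵢ⊗ℝ with λᵢ ≠ 0. The minimal nonzero supports are therefore the Vᵢ⊗ℝ, and f permutes them. If f(Vᵢ) = Vⱼ, then f(qᵢ) = λqⱼ with λ > 0. When the two pairs are isomorphic, comparing discriminants gives λ = 1. ∎

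## 3. Families of Riemannian quotients

Let L be a compact Lie group with a bi-invariant metric. Let G ⊂ L be a closed connected semisimple subgroup, and let C = Gc₀ be a coset. Let F be a closed manifold with sec ≥ 0 and Ric > 0, on which Lᵈ acts isometrically.

For S ⊂ I = {1,…,d} and h ∈ L, let h_S ∈ Lᵈ have entry h at the positions in S and 1 elsewhere. Each S defines an action of G on C×F:

h ·_S (c,y) = (hc, h_S y).

For a covector α on C×F, let μ_S(α) ∈ 𝔤\* ≅ 𝔤 be its evaluation on the vector fields generating this action. Let α_F be its F-component. For θ ∈ [0,1]ᵈ, put S_θ(s) = {i : θᵢ > s}, and define a metric g_θ by its dual norm:

|α|²_θ = |α_F|² + ∫₀¹ |μ_{S_θ(s)}(α)|² ds. (4)

If α_F = 0, the integrand is the squared norm of the C-component of α. So (4) is positive definite. It depends continuously on θ, and θ = 0 gives the product metric. Finally, put

τᵢ(c,y) = (c, c_{\{i\}} y).

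**Proposition 4.**

1. *Every g_θ has sec ≥ 0 and Ric > 0.*
2. *Equation (3) holds.*
3. *If l ∈ L satisfies lCl⁻¹ = C, then (c,y) ↦ (lcl⁻¹, l_I y) preserves every g_θ and commutes with every τᵢ.*
4. *If C = G, the involution σ(c,y) = (c⁻¹, (c⁻¹)_I y) takes g_θ to g_{(1,…,1)−θ}.*

*Proof.* (1) Let S₁ ⊃ … ⊃ S_m be the values that S_θ takes on intervals of positive length, and let λ₁,…,λ_m be these lengths. Give Gᵐ×F the product metric, with the metric of the j-th factor multiplied by 1/λⱼ. Define ρ: Gᵐ×F → C×F by

ρ(h₁,…,h_m,y) = (h₁⋯h_m c₀, (h₁)_{S₁}⋯(h_m)_{S_m} y).

Because the sets are nested, dρ sends the variation exp(sξ)hⱼ to the generating vector of Ad(h₁⋯h_{j−1})ξ for the action ·_{Sⱼ}. It sends the tangent space of F isometrically to that of F. Hence

|ρ\*α|² = |α_F|² + Σλⱼ|μ_{Sⱼ}(α)|² = |α|²_θ.

So ρ is a Riemannian submersion onto g_θ, and O'Neill's formula gives sec ≥ 0.

Let α ≠ 0. If α_F ≠ 0, choose α′ so that α_F and α′_F are dual to vectors spanning a positively curved plane in F. If α_F = 0, all the μ_S(α) equal one nonzero element of 𝔤. In that case choose α′ with α′_F = 0 and [μ_S(α), μ_S(α′)] ≠ 0. In both cases, the horizontal plane dual to ρ\*α and ρ\*α′ projects onto a positively curved plane in some factor. Thus every nonzero tangent vector lies in a positively curved plane, and Ric > 0.

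(2) For i ∉ S, the map τᵢ intertwines ·_S with ·_{S∪{i}}. It also preserves |α_F|. Now apply (4).

(3) The element l normalizes G = CC⁻¹. The given map intertwines h·_S with (lhl⁻¹)·_S and preserves |α_F|, so it preserves (4). Commutation with τᵢ follows from the formulas.

(4) At (c,y), dσ sends the generating vector of ξ for ·_S to that of −Ad(c⁻¹)ξ for ·_{I∖S}. It also preserves |α_F|. Now substitute 1−s for s in (4). ∎

We will also take further quotients.

**Lemma 5.** *Let a compact group K act isometrically on closed manifolds X and Y with sec ≥ 0, and freely on Y. Suppose Ric_X > 0, and suppose every nonzero horizontal vector of Y lies in a positively curved horizontal plane. Then (X×Y)/K has sec ≥ 0 and Ric > 0.*

*Proof.* Let (v,w) ≠ 0 be horizontal. If v ≠ 0, choose v′ with sec(v,v′) > 0. Since K acts freely on Y, some (v′,w′) is horizontal. If v = 0, then w is horizontal in Y, and the hypothesis on Y applies. So (v,w) always lies in a positively curved horizontal plane. Apply O'Neill's formula. ∎

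The hypothesis on Y holds for the Hopf action on S⁹. It also holds for a maximal torus acting on a compact semisimple group, because the orthogonal complement of the torus generates the Lie algebra, which has trivial centre.

## 4. Proof of Theorem A(1) and A(2)

Let Flₙ = SU(n)/T^{n−1} carry the normal homogeneous metric. Its second cohomology is generated by the Chern roots u₁,…,uₙ, with Σuₐ = 0. The kernel of Sym²H² → H⁴ is spanned by the positive definite element

q = −Σ_{a<b} uₐu_b = ½Σuₐ².

On the flag bundle of an SU(n)-bundle E, the element q evaluates to −c₂(E).

Let m ≥ 4. Take F = Fl₂×Sᵐ and d = 2 for part (1), and F = Fl₂×Fl₃×Sᵐ and d = 3 for part (2). Put L = G = C = SU(2), so that M = C×F. The i-th copy of L acts on the i-th factor of F. On Flₙ it acts through SU(2) ⊂ SU(n), and on Sᵐ it acts through ℂ²⊕ℝ^{m−3}.

The group H³(M;ℤ) is generated by the class x of C. Each τᵢ covers the identity of C and fixes {1}×F pointwise, so it acts trivially on H³ and H². Proposition 4 therefore gives a cube family in 𝒞.

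Let q₁,…,q_{d−1} be the relations of the flag factors. These factors have different second Betti numbers, so every diffeomorphism fixes each qᵢ by Lemma 3. Since M is stably parallelizable, **p** is also a relation. Diffeomorphisms act on J(M) = ℝ/ℤ by ±1. By (1), the map

Φ = (cs_{q₁},…,cs_{q_{d−1}}, cs_**p**)

induces a continuous map 𝓜_𝒞(M) → Tᵈ/±.

By Proposition 4(4), the family induces a map Tᵈ/± → 𝓜_𝒞(M). Since σ\*x = −x, the map A(θ) = Φ(g_θ) is odd.

The mapping torus of τᵢ is an F-bundle over S³×S¹. Its i-th factor is associated with an SU(2)-bundle E with c₂(E) = ±x×ds, and its other factors are trivial. Hence w_{qⱼ}(τᵢ) = ±δᵢⱼx. For i = d, the mapping torus has p₁ = p₁(E_ℝ) = −2c₂(E), so w_**p**(τ_d) = ±2x.

By Lemma 1, the matrix of A on H₁ is triangular with diagonal entries ±1,…,±1,±2. Lemma 2(a) completes the proof. ∎

## 5. Proof of Theorem A(3)

The involution σ prevents the preceding families from detecting odd cohomology. We now construct a manifold on which no diffeomorphism changes the sign of x.

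### 5.1 The base

Let L = SU(12), and let G = SU(2)×SU(2) act on ℂ¹² = (ℂ²⊗ℂ³)⊕(ℂ²⊗ℂ³) through the two factors ℂ². For z ∈ S¹, put D(z) = diag(z,z⁻¹) and R(z) = diag(z⁻¹,1,z). Define

κ(z) = (D(z⁵)⊗R(z)) ⊕ (1⊗R(z³)),

κ′(z) = (D(z⁴)⊗R(z)) ⊕ (D(z³)⊗R(z³)).

Both representations have weights 0, 0, ±3, ±3, ±4, ±5, ±6. Choose c₀ ∈ L with c₀κc₀⁻¹ = κ′, and let C = Gc₀. Then

κ(z)(h₁,h₂)c₀κ(z)⁻¹ = (D(z⁵)h₁D(z⁻⁴), h₂D(z⁻³))c₀.

Thus conjugation by κ preserves C. Taking the first rows of h₁ and h₂ identifies this action with the linear action on S³×S³ with weights (1,9) and (−3,3).

Let N = (S⁹×C)/S¹, using the Hopf action on S⁹. This is the fibre product over ℂP⁴ of the sphere bundles of two rank-two bundles. Their Chern roots are (t,9t) and (−3t,3t), where t generates H²(ℂP⁴;ℤ).

**Lemma 6.** *We have H²(N;ℤ) = ℤt, H³(N;ℤ) = ℤx for some class x, and 9t² = 0. The class t⁴ has order 9. Moreover,*

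βP¹x = ±3t⁴,

*where P¹ is the mod 3 Steenrod power and β: H⁷(N;𝔽₃) → H⁸(N;ℤ) is the Bockstein.*

*Proof.* Let Q ≃ ℂP⁴ be the fibre product of the two disc bundles. The cohomology of (Q,N) vanishes below degree four. In degree four it is freely generated by the pulled-back Thom classes U₁ and U₂, which map to 9t² and −9t² in H⁴(Q). This proves the first sentence, with δx = U₁+U₂.

By the Gysin sequence, t⁴ has order 9 on the first sphere bundle. The second Euler class vanishes there, so t⁴ still has order 9 on N.

On a complex Thom class, P¹ is multiplication by the sum of the squares of the Chern roots. Therefore, modulo 3,

δP¹x = 82t²U₁ + 18t²U₂ = t²U₁.

Choose an integral relative cocycle u representing t²U₁, and a cocycle v on Q representing t⁴. Then u = 9v + db for some integral cochain b on Q. Modulo 3, b|_N is a cocycle whose class has coboundary t²U₁. Since H⁷(Q;𝔽₃) = 0, this class is P¹x. Its Bockstein is represented by db|_N/3 = −3v|_N. ∎

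### 5.2 The manifold and its family

Put d = 2k. Consider the directed graph consisting of the two paths

1 → 2 → … → k and k+1 → … → 2k.

Its only nontrivial automorphism swaps the two paths.

Let ℓᵢ be the first tautological line bundle on the i-th factor of (Fl₁₂)ᵈ. Let F → (Fl₁₂)ᵈ be the fibre product of the S⁵-bundles S(ℓᵢ⊕ℓᵢ⊕ℓⱼ), one for each edge i → j.

The manifold F is a quotient of Lᵈ×(S⁵)^{2k−2} by the maximal torus of Lᵈ. By Lemma 5 it has sec ≥ 0 and Ric > 0. Both Lᵈ and the swap act on it isometrically. Define

M = (S⁹×C×F)/S¹,

where z acts on C×F as in Proposition 4(3) with l = κ(z). This is a simply connected F-bundle over N.

By Proposition 4 and Lemma 5, the g_θ induce metrics on M with sec ≥ 0 and Ric > 0. The τᵢ descend to M and satisfy (3). The swap is a diffeomorphism of M that permutes these metrics by swapping the two halves of θ. We obtain a map

Sym²Tᵏ → 𝓜_𝒞(M). (5)

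Let E = (S⁹×C×ℂ¹²)/S¹ be the vector bundle over N defined by κ. Let M₀ be the d-fold fibre product of its flag bundle. We have c₁(E) = 0, and the higher Chern classes are torsion because they are multiples of t². Thus, as rings,

H\*(M₀;ℝ) = H\*(N;ℝ) ⊗ H\*(Fl₁₂;ℝ)^{⊗d}. (6)

The fibre of M → M₀ is a product of 5-spheres, so this map is a cohomology isomorphism through degree four. Hence

H²(M;ℤ) = ℤt ⊕ V₁ ⊕ … ⊕ V_d and H³(M;ℤ) = ℤx,

where Vᵢ is generated by the Chern roots of the i-th flag bundle. The kernel of Sym²H²(M;ℝ) → H⁴(M;ℝ) is spanned by t² and the elements qᵢ ∈ Sym²Vᵢ of Section 4. Each 9qᵢ is a relation.

**Lemma 7.** *Every diffeomorphism f of M fixes x. It permutes the qᵢ either trivially or by the swap.*

*Proof.* By Lemma 3, f\*t = ±t, and f\* permutes the pairs (Vᵢ,qᵢ).

We claim that, for i ≠ j, there are nonzero u ∈ Vᵢ⊗ℝ and v ∈ Vⱼ⊗ℝ with u²v = 0 on M exactly when i → j is an edge. The kernel of H⁶(M₀;ℝ) → H⁶(M;ℝ) is spanned by the Euler classes c₁(ℓₐ)²c₁(ℓ_b) of the edges a → b. This gives one direction. Conversely, u²v is nonzero on M₀, because qᵢ has rank 11 and so is not a multiple of a square. By the multigrading in (6), u²v can lie in the kernel only if i → j is an edge. This proves the claim, so the permutation is an automorphism of the graph.

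The circle has a fixed point on F. Indeed, choose in each factor a flag of weight lines for κ that begins with a line of weight zero. The circle acts trivially on the spheres above this point. Hence M → N has a section, and 3t⁴ has order 3 in H⁸(M;ℤ).

Write f\*x = εx with ε = ±1. Applying f\* to the identity in Lemma 6 gives 3εt⁴ = 3t⁴, so ε = 1. ∎

By Lemma 7 and (1), Φ = (cs_{9q₁},…,cs_{9q_d}) induces a map 𝓜_𝒞(M) → Sym²Tᵏ.

The diffeomorphism τᵢ is induced by the automorphism (c,v) ↦ (c,cv) of the i-th copy of E. It covers the identity of N and lifts to the tautological line bundles. It therefore acts trivially on H² and H³, and we have a cube family. By (1), the map θ ↦ Φ(g_θ) is swap-equivariant.

Let E′ → N×S¹ be the mapping torus of this automorphism of E. In real cohomology, c₂(E′) = x′×ds for some x′ ∈ H³(N;ℝ). On the first SU(2) factor of the fibre C, the clutching map is three copies of the standard representation, up to a trivial summand and translation by c₀. So x′ evaluates to ±3 on this factor, and x′ ≠ 0.

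It follows that w_{9qⱼ}(τᵢ) = ±9δᵢⱼx′. Lemmas 1 and 2(b), applied to (5) and Φ, prove Theorem A(3). ∎

## 6. Proof of Theorem B

We use the following results of Perelman, Burdick and Reiser on *core metrics*, a class of metrics with Ric > 0 (see [Bu] and [R, §2.1]).

- Spheres of dimension at least two and ℂP² admit core metrics.
- In dimensions at least four, connected sums of manifolds with core metrics admit core metrics.
- A linear sphere bundle over a closed manifold with a core metric admits one, provided the fibre and base have dimension at least two and the total dimension is at least six.

Let Xᵢ be the connected sum of i copies of ℂP². Let B be a linear S³-bundle over S⁴ with Euler number 3. Then the 7-manifold

N = B # (S³×X₁) # … # (S³×Xₖ)

has a metric with Ric > 0. Put M = N×S²×S²×Σ, where Σ is a point if n = 11 and Σ = S^{n−11} if n ≥ 15.

Let xᵢ ∈ H³(N;ℤ) and yᵢ ∈ H⁴(N;ℤ) be the orientation classes of the two factors of S³×Xᵢ. The xᵢ form a basis of H³(N;ℤ), and ⟨xᵢyⱼ,[N]⟩ = δᵢⱼ. For u ∈ H²(N) we have u² = ΣIᵢ(u)yᵢ, where Iᵢ is the positive definite intersection form of Xᵢ. Let a₁ and a₂ be the generators of H² of the two 2-spheres.

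**Lemma 8.** *Every diffeomorphism f of M permutes the relations a₁² and a₂², and acts trivially on H³(M;ℤ) = ℤᵏ.*

*Proof.* If (u+λ₁a₁+λ₂a₂)² = 0 with u ∈ H²(N), then u = 0 and λ₁λ₂ = 0. So f\* permutes a₁ and a₂ up to sign.

Let h: N → N be the composite of the inclusion, f, and the projection. Then h\* is an automorphism of H²(N;ℤ) = H²(M;ℤ)/⟨a₁,a₂⟩. With coefficients ℤ or 𝔽₃, we have H³(M) = H³(N), and h\* = f\* on this group.

Apply Lemma 3 to H₂(N;ℤ) and the forms Iᵢ, which have distinct ranks. It shows that h preserves each Iᵢ, so h\*yᵢ = yᵢ. Poincaré duality then gives h\*xᵢ = (deg h)xᵢ. Hence deg h = ±1.

Let e generate H³(B;𝔽₃), and let β now denote the mod 3 Bockstein. By duality, eβe ≠ 0. For z = λe+Σλᵢxᵢ we have zβz = λ²eβe, which is either 0 or eβe. Choose z with h\*z = e. Then (deg h)zβz = eβe, so deg h ≡ 1 mod 3. Therefore deg h = 1. ∎

Thus Φ = (cs_{a₁²}, cs_{a₂²}) induces a map 𝓜_𝒞(M) → Sym²J(M) = Sym²Tᵏ.

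Choose smooth maps γᵢ: N → SU(2) that pull the generator of H³ back to xᵢ and equal 1 outside the i-th summand, so that their supports are disjoint. For θ ∈ [0,1]ᵏ, define the connection form

A_θ = −Σθᵢ dγᵢ γᵢ⁻¹.

Give N×S²×S² the connection metric determined by the SU(2)×SU(2)-connection (A_θ, A_{θ′}), with round fibre spheres of radius ε. The fibres are totally geodesic, and both base and fibre have Ric > 0. By the canonical variation formulas [Be, 9.70] and compactness of the cube, one small ε gives Ric > 0 for all (θ,θ′). Take the product with the round metric on Σ.

Let τᵢ rotate the first sphere by γᵢ, and let τ_{k+i} rotate the second sphere by γᵢ. These maps cover the identity of N and lift to the tautological line bundles, so they act trivially on H² and H³. If θᵢ = 0, disjointness of the supports gives

γᵢA_θγᵢ⁻¹ − dγᵢ γᵢ⁻¹ = A_{θ+eᵢ}.

So we have a cube family. Swapping the two spheres swaps θ and θ′, and the family induces a map Sym²Tᵏ → 𝓜_𝒞(M).

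On the mapping torus of τᵢ we have a₁² = ±xᵢ×ds and a₂² = 0. For τ_{k+i} the roles are reversed. By Lemma 1, the composite of the family with Φ is induced by a swap-equivariant map whose matrix on H₁ is diagonal with entries ±1. Lemma 2(b) proves Theorem B. ∎

## 7. Proof of Theorem C

The ring H\*(W;ℤ) is ℤ[x₁,x₂,x₃] modulo the symmetric polynomials of positive degree. Here each xᵢ has degree four, and P¹xᵢ = 2xᵢ² ≠ 0 modulo 3.

A diffeomorphism preserves the definite quadratic relation on the hexagonal lattice H⁴, so it acts on H⁴ as plus or minus a permutation of the xᵢ. The formula for P¹ excludes the minus sign. A permutation acts on H¹² by its sign. We therefore obtain a homomorphism

ψ: Diff⁺(W) → A₃ = ℤ/3.

**Lemma 9.** *An orientation-preserving isometry f of a metric with sec > 0 on W has ψ(f) = 0.*

*Proof.* We use Wilking's connectedness theorem [Wi]. In a closed positively curved n-manifold, the inclusion of a closed totally geodesic submanifold of codimension c is (n−2c+1)-connected.

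Suppose ψ(f) ≠ 0. Torsion elements are dense in the compact abelian group generated by f, so we may assume that f has order a power of 3.

Its fixed set is nonempty by Weinstein's theorem. By the Lefschetz formula, this set has Euler characteristic 1−1−1+1 = 0. The components are orientable, even-dimensional and totally geodesic, so they are simply connected by Synge's theorem.

Choose a component Z with χ(Z) ≤ 0. Then dim Z ≥ 6. If dim Z ≥ 8, Wilking's theorem makes H⁴(W) → H⁴(Z) injective, contradicting ψ(f) ≠ 0. So dim Z = 6 and b₃(Z) ≥ 2.

*Step 1: f³ = 1.* The fixed set of f³ has Euler characteristic 6. By Smith's inequality its total mod 3 Betti number is at most 6, so it has no odd cohomology. Let Z′ be its component containing Z. Then Z′ ≠ Z.

If dim Z′ = 8, Wilking's theorem gives b₃(Z′) = b₃(Z) ≠ 0, which is impossible. If dim Z′ = 10, it gives b₄(Z′) = 2 and b₆(Z′) = 0, contradicting Poincaré duality. Hence Z′ = W.

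*Step 2: equivariant cohomology.* Let Γ = ⟨f⟩ ≅ ℤ/3, and use 𝔽₃ coefficients. Write H\*(BΓ) = Λ(s)⊗𝔽₃[t], with s in degree one and t in degree two.

Both H⁴(W) and H⁸(W) are isomorphic to 𝔽₃[f]/(f−1)² as Γ-modules. So in the Borel spectral sequence, E₂^{p,q} is one-dimensional for p ≥ 0 and q = 0, 4, 8, 12, and is zero otherwise. Multiplication by t is injective on E₂.

In degrees j > 12, restriction to the fixed set is an isomorphism. Thus

4 ≥ dim H^j_Γ(W) = dim H\*(W^Γ) ≥ dim H\*(Z) ≥ 4.

It follows that W^Γ = Z, and that Z has cohomology only in degrees 0, 3 and 6. It also follows that all differentials vanish in large degree, and hence in all degrees by injectivity of t. So t acts injectively on H\*_Γ(W), and restriction to H\*(Z×BΓ) is injective.

The invariant class u = x₁−x₂ lifts to a class ũ ∈ H⁴_Γ(W). After subtracting a multiple of t², its restriction is a⊗s with a ∈ H³(Z). We have P¹(a⊗s) = 0, because H⁷(Z) = 0 and P¹s = 0. Hence P¹ũ = 0, and so P¹u = 0. But P¹u = 2(x₁²−x₂²) is nonzero, since x₁² and x₂² form a basis of H⁸(W). This is a contradiction. ∎

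Let Y be the quotient of the space of positively curved metrics on W by ker ψ. It is Hausdorff because the action is proper [E]. By Lemma 9, ℤ/3 acts freely on Y. So Y → Y/(ℤ/3) is a threefold covering of the space in Theorem C.

The homogeneous metrics on W are obtained by scaling the three isotropy summands by factors (λ₁,λ₂,λ₃). By Valiev's classification (see [BM, §5]), such a metric has sec > 0 whenever the λᵢ are sufficiently close to 1 and not all equal. For small ε > 0, consider the path

λᵢ(θ) = 1 + ε cos(θ + 2πi/3), 0 ≤ θ ≤ 2π/3.

Its endpoints differ by the right action of a cyclic permutation matrix. This diffeomorphism preserves orientation and has ψ ≠ 0. The path therefore projects to a loop with nontrivial monodromy in ℤ/3. ∎

## References

- [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
- [BHSW] B. Botvinnik, B. Hanke, T. Schick, M. Walsh, Homotopy groups of the moduli space of metrics of positive scalar curvature, *Geom. Topol.* 14 (2010).
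- [BM] R. Bettiol, R. Mendes, Flag manifolds with strongly positive curvature, arXiv:1412.0039.
- [BNS] E. Bruè, A. Naber, D. Semola, Fundamental groups and the Milnor conjecture, *Ann. of Math.* 201 (2025).
- [Bu] B. Burdick, Ricci-positive metrics on connected sums of projective spaces, arXiv:1705.05055; see also arXiv:1811.11906.
- [BWW] B. Botvinnik, M. Walsh, D. Wraith, Homotopy groups of the observer moduli space of Ricci positive metrics, *Geom. Topol.* 23 (2019).
- [CS] J. Cheeger, J. Simons, Differential characters and geometric invariants, Lecture Notes in Math. 1167, 1985.
- [Deg] D. Degen, *On the global topology of moduli spaces of Riemannian metrics with holonomy Sp(n)*, thesis, KIT, 2022.
- [Des] A. Dessai, Odd-dimensional manifolds with infinitely many different geometries of positive Ricci curvature, arXiv:2511.11156.
- [DKT] A. Dessai, S. Klaus, W. Tuschmann, Nonconnected moduli spaces of nonnegative sectional curvature metrics on simply connected manifolds, arXiv:1601.04877.
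- [E] D. Ebin, The manifold of Riemannian metrics, *Proc. Sympos. Pure Math.* 15 (1970).
- [H] T. Hertl, Moduli spaces of positive curvature metrics in dimension four and beyond, arXiv:2310.14115.
- [HSS] B. Hanke, T. Schick, W. Steimle, The space of metrics of positive scalar curvature, arXiv:1212.0068.
- [KS] M. Kreck, S. Stolz, Nonconnected moduli spaces of positive sectional curvature metrics, *J. Amer. Math. Soc.* 6 (1993).
- [R] P. Reiser, Metrics of positive Ricci curvature on simply-connected manifolds of dimension 6k, arXiv:2210.15610.
- [TW] W. Tuschmann, M. Wiemeler, On the topology of moduli spaces of non-negatively curved Riemannian metrics, arXiv:1712.07052.
- [Wi] B. Wilking, Torus actions on manifolds of positive sectional curvature, *Acta Math.* 191 (2003).
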